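# Quadratic Lie algebras without outer derivations

Claude

*Autonomous unpublished manuscript*

**Abstract.** A Lie algebra is called sympathetic if it is perfect, has trivial center, and has only inner derivations. We show that a sympathetic Lie algebra with a non-degenerate invariant symmetric bilinear form need not be semi-simple. An example of dimension 50 is constructed, as well as an infinite family of dimension 69, and every non-zero semi-simple Lie algebra is shown to be the Levi subalgebra of an example. In dimension 156 we obtain an example $L$ for which $H^2(L,L)$ vanishes as well, so that $L$ is rigid. The radicals of all these algebras have nilpotency class four, which is the least possible value.

## I. Introduction

A semi-simple Lie algebra $L$ has several familiar properties. It is *perfect*, i.e., $[L,L]=L$. It is *complete*, i.e., its center is zero and all of its derivations are inner. It is *quadratic*, i.e., it carries a non-degenerate invariant symmetric bilinear form. Finally, the second Whitehead lemma gives $H^2(L,L)=0$, which implies that $L$ is rigid [11]. One would like to know to what extent these properties characterize semi-simplicity.

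The first two do not suffice. Angelopoulos [1] found a perfect and complete Lie algebra with non-zero radical. Perfect and complete algebras are called *sympathetic*. Their structure theory was developed by Benayadi [3, 4], who also gave an example of dimension 25, and a rigid non-semi-simple example is due to Arnal, Benamor, Benayadi and Pinczon [2]. On the other hand, Pirashvili [12] has conjectured that a perfect Lie algebra is semi-simple if $H^k(L,L)=0$ for all $k$. For recent work on this conjecture and on sympathetic algebras, see Burde and Wagemann [6, 7].

To our knowledge, it has remained open whether a sympathetic Lie algebra which is also quadratic must be semi-simple. The invariant form is a serious constraint. Any Lie algebra can be enlarged to a quadratic one by adding its coadjoint module, but rescaling the added module is an outer derivation. Moreover, the adjoint and the coadjoint module of a quadratic algebra are isomorphic, so that the first cohomology of both has to vanish.

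We shall prove that the answer is negative, and that it remains negative if $H^2(L,L)=0$ is required in addition. Thus the four properties above, even taken together, do not imply semi-simplicity.

The extension procedures we use are known. They are the double extension of Medina and Revoy [10] and the quadratic extension studied by Kath and Olbrich [9], which generalizes Bordemann's $T^*$-extension [5]. As in Refs. [1, 4], grading derivations are excluded by letting one module arise from commutators of two different lengths. Our task is to make this compatible with the invariant form without producing other derivations.

The article is organized as follows. Sec. II contains the construction and a criterion for the resulting algebra to be sympathetic. In Sec. III the criterion is applied to binary forms, which yields the examples of dimensions 50 and 69. Arbitrary Levi subalgebras are treated in Sec. IV, and the rigid example in Sec. V. Sec. VI is a short discussion. In the appendix we show that the nilpotency class of the radical cannot be lowered.

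The base field is $\mathbb C$, and all Lie algebras and modules are finite-dimensional. The symbol $\sum_{\rm cyc}$ denotes a sum over the cyclic permutations of three arguments. If there are four arguments, the last one is kept fixed.

## II. The construction and some basic results

Let $L=S\oplus N$ be a Levi decomposition of a Lie algebra, with $S$ semi-simple and $N$ the radical. Let
$$C^k=\operatorname{Hom}_S(\Lambda^kN,L)$$
be the space of $S$-invariant $k$-cochains of $N$ with values in $L$. In degrees one and two the coboundary operator reads
$$(\delta f)(x,y)=[x,f(y)]+[f(x),y]-f([x,y]),\tag{2.1}$$
$$(\delta c)(x,y,z)=\sum_{\rm cyc}\big([x,c(y,z)]-c([x,y],z)\big).\tag{2.2}$$
We write $Z^k$ and $B^k$ for the cocycles and the coboundaries of this complex. A theorem of Hochschild and Serre [8] states that
$$H^k(L,L)\simeq\bigoplus_{i+j=k}H^i(S,\mathbb C)\otimes (Z^j/B^j).$$
Since $H^1(S,\mathbb C)=H^2(S,\mathbb C)=0$, it follows that
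$$H^k(L,L)\simeq Z^k/B^k\qquad\text{for }k\le2.\tag{2.3}$$
An element of $Z^1$, extended by zero on $S$, is a derivation of $L$. It therefore preserves $N$ and $[N,N]$.

We now fix a non-zero semi-simple Lie algebra $S$ and the following data:

- two $S$-modules $V$ and $U$,
- a non-degenerate invariant symmetric bilinear form $\beta$ on $U$,
- a module homomorphism $\omega:\Lambda^2V\to U$,
- an invariant alternating trilinear form $\theta$ on $V$.

We require that
$$\sum_{\rm cyc}\beta\big(\omega(v_1,v_2),\omega(v_3,v_4)\big)=0\tag{2.4}$$
for all $v_i\in V$. Note that the left hand side is an alternating form in its four arguments.

Set $M=V\oplus U\oplus V^*$. Let $(\ ,\ )$ be the symmetric form on $M$ which is given by $\beta$ on $U$ and by the canonical pairing of $V$ with $V^*$, all other pairings between the three summands being zero. Let $\varphi$ be the alternating trilinear form on $M$ such that
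$$\varphi(v,v',v'')=\theta(v,v',v''),\qquad \varphi(v,v',u)=\beta(\omega(v,v'),u),$$
and which vanishes if one argument lies in $V^*$ or two arguments lie in $U$. Finally, define the skew-symmetric map $\mu:M\times M\to S^*$ by
$$\mu(x,y)(a)=(ax,y),\qquad a\in S.$$

On the $S$-module $N=M\oplus S^*$ we introduce a skew-symmetric bracket by
$$\begin{aligned}
[v,v']&=\omega(v,v')+\theta(v,v',\cdot), &\qquad [u,v]&=\beta(u,\omega(v,\cdot)),\\
[v,\xi]&=\mu(v,\xi), & [u,u']&=\mu(u,u'),
\end{aligned}\tag{2.5}$$
where $v,v'\in V$, $u,u'\in U$, $\xi\in V^*$. All other brackets between the summands are zero.

**Proposition 2.1.** *The bracket (2.5) makes $N$ a nilpotent Lie algebra on which $S$ acts by derivations. The semi-direct product*
$$L=S\oplus V\oplus U\oplus V^*\oplus S^*\tag{2.6}$$
*is a quadratic Lie algebra with radical $N$.*

*Proof.* Define $[x,y]_M\in M$ by $([x,y]_M,z)=\varphi(x,y,z)$. Then Eq. (2.5) says that $[x,y]=[x,y]_M+\mu(x,y)$ for $x,y\in M$, and that $S^*$ is central in $N$. We have
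$$\sum_{\rm cyc}\big([[x,y]_M,z]_M,w\big)=\sum_{\rm cyc}\big([x,y]_M,[z,w]_M\big).$$
The element $[x,y]_M$ lies in $U\oplus V^*$, and its $U$-component is the value of $\omega$ on the $V$-components of $x$ and $y$. Hence the right hand side vanishes by Eq. (2.4). Moreover, for $a\in S$,
$$\sum_{\rm cyc}\mu([x,y]_M,z)(a)=-\sum_{\rm cyc}\varphi(x,y,az)=0,$$
because $\varphi$ is invariant. This proves the Jacobi identity in $N$. The bracket is $S$-equivariant, and Eq. (2.5) shows that $N$ is nilpotent.

Extend $(\ ,\ )$ to $L$ by the canonical pairing of $S$ with $S^*$. The extended form is non-degenerate. The expression $([x,y],z)$ is the alternating trilinear form whose only components are $\varphi$ on $M^3$, $(ax,y)$ on $S\times M\times M$, and $\sigma([a,a'])$ on $S\times S\times S^*$. Thus the extended form is invariant. $\square$

The next proposition will be applied in all our examples.

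**Proposition 2.2.** *Suppose that the following conditions hold.*

*a) $V$ is the direct sum of pairwise non-isomorphic non-trivial simple modules $X_1,\dots,X_m$, at least one of which is faithful. For $j\ne k$ we have $X_j^*\not\simeq X_k$. If $X_j^*\simeq X_j$, the invariant bilinear form on $X_j$ is symmetric.*

*b) No simple module occurs in two of the modules $V$, $U$, $S$.*

*c) The map $\omega$ is surjective. For every $j$ we have $\omega(X_j,V)\ne0$, and the restriction of $\theta$ to $X_j$ is non-zero.*

*Then $L$ is sympathetic and has no non-zero semi-simple ideal. Its radical $N$ is generated by $V$ and has nilpotency class four.*

*Proof.* The annihilator of $[U,V]\subset V^*$ is the submodule $\{v\mid\omega(v,V)=0\}$ of $V$. It contains no $X_j$ and hence is zero. The annihilator of $[V,V^*]\subset S^*$ is zero because $V$ is faithful. Consequently, the lower central series of $N$ is
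$$N\supset U\oplus V^*\oplus S^*\supset V^*\oplus S^*\supset S^*\supset0.$$
In particular, $V$ generates $N$. Since $[S,V]=V$, the algebra $L$ is perfect, and its center $[L,L]^\perp$ is zero. A semi-simple ideal of $L$ lies in $S$ and acts trivially on $N$, so it is zero.

By Eq. (2.3), it remains to show that $Z^1=0$. Let $f\in Z^1$. The modules $U$ and $S$ are self-dual, so no simple module occurs in two of $U$, $V^*$, $S^*$. Since $f$ preserves $[N,N]$, it preserves each of these three spaces. By Schur's lemma, it acts on $X_j^*$ by a scalar $\nu_j$, and
$$f(x)=\lambda_jx+\kappa_jx^\flat\qquad\text{for }x\in X_j.$$
The second term occurs only if $X_j$ is self-dual. In that case $x^\flat=\langle x,\cdot\rangle\in X_j^*$, where $\langle\ ,\ \rangle$ is a non-zero invariant symmetric form.

Let $x,x'\in X_j$. Both $\mu(x^\flat,x')$ and $\mu(x,x'^\flat)$ take the value $\langle ax,x'\rangle$ on $a\in S$. Hence the cocycle condition gives
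$$f([x,x'])=2\lambda_j[x,x']+2\kappa_j\,\mu(x,x'^\flat).$$
The left hand side has no component in $S^*$, and $X_j$ is non-trivial. Thus $\kappa_j=0$. Comparing the components in $X_j^*$ and using c), we obtain $\nu_j=2\lambda_j$.

It follows that $f$ acts by $3\lambda_j$ on $[X_j,X_j^*]$. This is a non-zero subspace of $S^*$, and it equals $S^*$ if $X_j$ is faithful. Therefore all $\lambda_j$ have the same value $\lambda$. Now $f$ acts by $2\lambda$ on $[V,V]$ and on $V^*$, hence also on $U$. But then it acts by $3\lambda$ on $[U,V]=V^*$. We conclude that $\lambda=0$. Since $V$ generates $N$, this implies $f=0$. $\square$

*Remark 2.1.* The assertions about the lower central series and about the generation of $N$ by $V$ do not depend on $\theta$. They remain valid for $\theta=0$.

## III. Examples with Levi subalgebra $sl(2)$

Let $S=sl(2)$, and let $W_n$ be the simple module of binary forms of degree $n$. It is spanned by the powers $p^n$ of linear forms. A multilinear map on such modules may be defined by its values on these powers, provided the values are polynomials of the appropriate degree in each linear form. We write $[pq]$ for the determinant of two linear forms.

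Take $V=W_{10}$, and define
$$\theta(p^{10},q^{10},r^{10})=[pq]^5[qr]^5[rp]^5.$$
This is a non-zero invariant alternating form. For $k\in\{3,7,9\}$ we define $\omega_k:\Lambda^2V\to W_{2k}$ and a non-degenerate invariant symmetric form $\beta_k$ on $W_{2k}$ by
$$\omega_k(p^{10},q^{10})=[pq]^{10-k}p^kq^k,\qquad \beta_k(p^{2k},q^{2k})=\binom{2k}{k}[pq]^{2k}.$$
For a non-zero triple $s=(s_3,s_7,s_9)$ of complex numbers, set
$$U=\bigoplus_{s_k\ne0}W_{2k},\qquad \omega=\bigoplus_{s_k\neq0}\omega_k,\qquad \beta=\bigoplus_{s_k\ne0}s_k\beta_k.$$

**Lemma 3.1.** *These data satisfy Eq. (2.4) if*
$$7s_3+51s_7=24225\,s_9.\tag{3.1}$$

*Proof.* It suffices to consider $v_i=p_i^{10}$. Put
$$a=[p_1p_2][p_3p_4],\qquad b=[p_3p_1][p_2p_4],\qquad c=[p_2p_3][p_1p_4].$$
The Plücker relation says that $a+b+c=0$, and a cyclic permutation of $p_1,p_2,p_3$ permutes $a,b,c$ cyclically. By polarizing the definition of $\beta_k$ we find
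$$\beta_k\big(\omega_k(v_1,v_2),\omega_k(v_3,v_4)\big)=T_k(a,b,c),$$
where
$$T_k(a,b,c)=a^{10-k}\sum_{i=0}^k\binom ki^2(-b)^ic^{k-i}.$$
Since $k$ is odd, $T_k$ changes sign when $b$ and $c$ are interchanged. Its cyclic sum is therefore an alternating polynomial of degree 10, i.e., the product of $(a-b)(b-c)(c-a)$ with a symmetric polynomial of degree 7. Modulo $a+b+c$, the latter is a polynomial in $ab+bc+ca$ and $abc$, and there is only one such monomial of degree 7. Thus, for $a+b+c=0$,
$$\sum_{\rm cyc}T_k(a,b,c)=\gamma_k\,(a-b)(b-c)(c-a)(ab+bc+ca)^2abc\tag{3.2}$$
with a constant $\gamma_k$.

To determine it, set $a=\epsilon$, $b=1$, $c=-1-\epsilon$ and calculate modulo $\epsilon^2$. The right hand side of Eq. (3.2) is $-2\gamma_k\epsilon$. On the left hand side we have
$$T_k(b,c,a)=1+(k^2+k)\epsilon,\qquad T_k(c,a,b)=-1+(k^2+k-10)\epsilon.$$
The remaining term $T_k(a,b,c)$ is zero for $k=3,7$, and it is $-\binom{18}{9}\epsilon=-48620\,\epsilon$ for $k=9$. Hence
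$$\gamma_3=-7,\qquad\gamma_7=-51,\qquad\gamma_9=24225,$$
and the lemma follows. $\square$

For a non-zero solution $s$ of Eq. (3.1), let $L(s)$ denote the algebra (2.6).

**Theorem 3.1.** *The algebras $L(s)$ are quadratic and sympathetic, but not semi-simple. For $s=(51,-7,0)$ the dimension is 50. If all $s_k$ are non-zero, the dimension is 69, and infinitely many isomorphism classes occur.*

*Proof.* The module $W_{10}$ is faithful and has an invariant symmetric form. The modules $W_{10}$, $W_6$, $W_{14}$, $W_{18}$ and $S\simeq W_2$ are pairwise non-isomorphic, and each $\omega_k$ is non-zero. Hence Prop. 2.2 applies. The dimension is $28+\dim U$, with $\dim U=7+15$ in the first case and $\dim U=7+15+19$ in the second.

Let $s$ and $s'$ have non-zero entries, and let $\psi:L(s)\to L(s')$ be an isomorphism. Levi subalgebras are conjugate, and all automorphisms of $sl(2)$ are inner. Thus we may assume that $\psi$ is the identity on $S$. Then $\psi$ is a module homomorphism which respects $[N,N]$. It acts by a scalar $g$ on $V^*$, and by a scalar $h$ on $V$ modulo $V^*$. The first of the relations (2.5) shows that it acts by $h^2$ on $U$. The second then gives $gs_k=h^3s'_k$ for all $k$, so $s$ and $s'$ are proportional. Eq. (3.1) has infinitely many pairwise non-proportional solutions with non-zero entries, which proves the last assertion. $\square$

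## IV. Arbitrary Levi subalgebras

Solutions of Eq. (2.4) can also be obtained from an associative law. Suppose that $X_1,X_2,X_3,Y_1,Y_2,T$ are simple $S$-modules, and that we are given non-zero equivariant bilinear products
$$X_1\times X_2\to Y_1,\quad X_2\times X_3\to Y_2,\quad Y_1\times X_3\to T,\quad X_1\times Y_2\to T$$
such that $(x_1x_2)x_3=x_1(x_2x_3)$. Set
$$X_4=T^*,\quad Y_3=Y_1^*,\quad Y_4=Y_2^*,\qquad V=\bigoplus_{j=1}^4X_j,\quad U=\bigoplus_{j=1}^4Y_j.$$
From now on, the index $j$ is read modulo 4, and $x_j$ denotes an element of $X_j$.

Let $\beta$ be the symmetric form which pairs $Y_j$ canonically with $Y_{j+2}$. We define $\omega$ to be zero on $X_j\times X_j$ and on $X_j\times X_{j+2}$. It maps $X_j\times X_{j+1}$ to $Y_j$ according to
$$\begin{gathered}
\omega(x_1,x_2)=x_1x_2,\qquad\omega(x_2,x_3)=x_2x_3,\\
\beta\big(y_1,\omega(x_3,x_4)\big)=x_4(y_1x_3),\qquad \beta\big(y_2,\omega(x_4,x_1)\big)=x_4(x_1y_2),
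\end{gathered}\tag{4.1}$$
where $y_1\in Y_1$, $y_2\in Y_2$. Each of these four maps is non-zero, so $\omega$ is surjective.

If each argument in Eq. (2.4) lies in one of the $X_j$, a non-zero term can occur only if all four $X_j$ are represented. Since the left hand side is alternating, we need only evaluate it on $(x_1,x_2,x_3,x_4)$. The result is
$$x_4\big((x_1x_2)x_3\big)-x_4\big(x_1(x_2x_3)\big)=0.$$
Thus Eq. (2.4) holds.

**Theorem 4.1.** *Every non-zero semi-simple Lie algebra $S$ is a Levi subalgebra of a quadratic sympathetic Lie algebra which has no non-zero semi-simple ideal.*

*Proof.* Let $S_i$ be the simple ideals of $S$, let $K_i$ be their Killing forms, and let $\alpha_i$ be their highest roots. Choose positive integers $m_i$ whose sum is odd. Let $A_n$ be the simple module with highest weight $n\sum_i m_i\alpha_i$. The Cartan product makes $\bigoplus_{n\ge0}A_n$ a commutative associative algebra without zero divisors (the coordinate ring of a cone of highest weight vectors). We apply the preceding construction to
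$$X_1=A_3,\quad X_2=A_5,\quad X_3=A_7,\quad Y_1=A_8,\quad Y_2=A_{12},\quad T=A_{15}.$$

The module $A_n$ is the span of the tensors $\bigotimes_iz_i^{\otimes nm_i}$, where $z_i$ runs through the adjoint orbit of a highest root vector of $S_i$. On these tensors, the formulae
$$\prod_iK_i(z_i,z_i')^{nm_i}\qquad\text{and}\qquad\prod_iK_i([z_i,z_i'],z_i'')^{nm_i}$$
define an invariant symmetric bilinear form and an invariant trilinear form. Both are non-zero, because the orbit spans $S_i$. For odd $n$, the second form is alternating.

In particular, $X_4\simeq A_{15}$, and every $X_j$ carries a non-zero invariant alternating trilinear form. Let $\theta$ be the direct sum of these four forms. The modules $A_3,A_5,A_7,A_8,A_{12},A_{15}$ are faithful, self-dual and pairwise non-isomorphic, and none of them occurs in $S$. Hence all assumptions of Prop. 2.2 are satisfied. $\square$

## V. A rigid example

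Let $E_1,E_2,E_3$ be three-dimensional vector spaces, let $S_i=sl(E_i)$, and let $S=S_1\oplus S_2\oplus S_3$. We apply the construction of Sec. IV to the tensor product, with
$$X_i=E_i\ \ (i=1,2,3),\quad Y_1=E_1\otimes E_2,\quad Y_2=E_2\otimes E_3,\quad T=E_1\otimes E_2\otimes E_3.$$
Let $\theta$ be the direct sum of determinant forms on $X_1,X_2,X_3$ and of the tensor product of three determinant forms on $X_4=T^*$. The last form is alternating, because the number of factors is odd.

The module $M$ is the sum of the twelve pairwise non-isomorphic simple modules $X_j,Y_j,X_j^*$. We call them the *summands* of $M$. None of them occurs in $S$, and $X_4$ is faithful, so Prop. 2.2 applies. The modules $V$ and $U$ have dimension 36. Hence the resulting algebra $L$ has dimension $2\cdot24+3\cdot36=156$.

**Theorem 5.1.** *The Lie algebra $L$ is perfect and quadratic, it is not semi-simple, and*
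$$H^0(L,L)=H^1(L,L)=H^2(L,L)=0.$$

Only the statement about $H^2(L,L)$ remains to be proved. The space $C^1$ is spanned by the identity maps of the twelve summands and by the maps $S_i^*\to S_i^*$ and $S_i^*\to S_i$. We know that $Z^1=0$, so
$$\dim B^2=\dim C^1=18.\tag{5.1}$$

For $t\in\mathbb C$, let $L_t$ be the algebra obtained by replacing $\theta$ by $t\theta$. For $t\neq0$, multiplication by $1,t,t^2,t^3,t^4$ on the five spaces in Eq. (2.6) is an $S$-equivariant isomorphism $L\to L_t$. The spaces $C^k$ do not depend on $t$, and $\delta$ depends polynomially on $t$. The dimension of its kernel can only increase at $t=0$. By Eqs. (2.3) and (5.1), the theorem is therefore a consequence of the following lemma.

**Lemma 5.1.** *For the algebra $L_0$ we have $\dim Z^2\le18$.*

*Proof.* All brackets in this proof refer to $L_0$.

*1. The structure of $L_0$.* We call the four sets
$$\Delta_j=\{X_j,X_{j+1},Y_{j+2}\}$$
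*triangles*. If $\{P,Q,R\}$ is a triangle, then $[P,Q]=R^*$. The only other non-zero brackets between summands are $[P,P^*]\subset S^*$. We write $\mu_i$ for the component of $\mu$ in $S_i^*$.

Each $S_i$ acts non-trivially either on no member of a given triangle or on exactly two. In the second case we say that these two members are *$i$-linked*. Among the links are the following:

| $i$ | $i$-linked pairs |
|---|---|
| 1 | $(X_1,Y_1^*)$, $(X_1,X_4)$ |
| 2 | $(X_2,Y_1^*)$, $(X_2,Y_2^*)$, $(Y_1,X_4)$ |
| 3 | $(X_3,Y_2^*)$, $(X_3,X_4)$ |

Thus every summand on which $S_i$ acts non-trivially can be reached from $X_i$ by following $i$-links and passing to duals.

The algebra $L_0$ is graded by $\mathbb Z^4$. Let $e_1,\dots,e_4$ be the standard basis and let $d$ be its sum. Then $S,X_j,Y_j,X_j^*,S^*$ have the degrees $0$, $e_j$, $e_j+e_{j+1}$, $d-e_j$, $d$, respectively. The operator $\delta$ preserves the degree of a cochain, so we may consider homogeneous cocycles.

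*2. The invariant cochains.* The center of $SL(3)^3$ acts on $X_1,X_2,X_3,X_4,Y_1,Y_2$ by the characters
$$(1,0,0),\ (0,1,0),\ (0,0,1),\ (2,2,2),\ (1,1,0),\ (0,1,1)\ \in(\mathbb Z/3\mathbb Z)^3.$$
It acts on their duals by the negatives, and trivially on $S$ and $S^*$. By inspection, the characters of three summands add up to zero only if the summands form a triangle, form the dual of a triangle, or are all equal. In each of these cases there is exactly one invariant trilinear form, up to a scalar. On $P\times P\times P$ this form is alternating for $P=X_j,X_j^*$, and symmetric for $P=Y_j$.

Furthermore, $S_i$ occurs once in $P\otimes P^*$ if it acts non-trivially on $P$, and not at all otherwise. It occurs once in $\Lambda^2S$. Consequently, $C^2$ has a basis with one element for each of the following maps, extended by skew-symmetry. Here $\{P,Q,R\}$ is a triangle in the rows 1 and 3, while in the rows 2, 4 and 5 the module $P$ is any summand on which $S_i$ acts non-trivially.

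| row | map | degree |
|---|---|---|
| 1 | $P\times Q\to R^*$ | $0$ |
| 2 | $P\times P^*\to S_i^*$ | $0$ |
| 3 | $P^*\times Q^*\to R$ | $-d$ |
| 4 | $P\times P^*\to S_i$ | $-d$ |
| 5 | $S_i^*\times P\to P$ | $-d$ |
| 6 | $S_i^*\times S_i^*\to S_i^*$ | $-d$ |
| 7 | $S_i^*\times S_i^*\to S_i$ | $-2d$ |
| 8 | $X_j\times X_j\to X_j^*$ | $d-3e_j$ |
| 9 | $X_j^*\times X_j^*\to X_j$ | $3e_j-2d$ |

For any cocycle $c$, Eq. (2.2) shows that
$$N_c=\{x\in N\mid c(x,N)=0\}$$
is a subalgebra of $N$. By Remark 2.1, the inclusion $V\subset N_c$ thus implies $c=0$. It follows that the degrees in the rows 7 and 9 contribute nothing to $Z^2$. Row 8 contributes at most 4 to its dimension.

*3. Cocycles of degree $0$.* Such a cocycle has the form
$$c(x,y)=\ell(P,Q)\,[x,y]\qquad(x\in P,\ y\in Q)$$
on two members of a triangle, and
$$c(x,\xi)=\sum_im_i(P)\,\mu_i(x,\xi)\qquad(x\in P,\ \xi\in P^*)$$
on a dual pair, with $m_i(P)=m_i(P^*)$. We claim that $c$ is determined by the eleven numbers
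$$\ell(X_j,X_{j+1}),\qquad\ell(Y_j,X_{j+2}),\qquad m_i(X_i).$$

Suppose that they are zero. Then $c$ vanishes on $V\times V$, and the equation $(\delta c)(x_j,x_{j+1},x_{j+2})=0$ reduces to $c([x_{j+1},x_{j+2}],x_j)=0$. Hence $\ell(Y_{j+1},X_j)=0$, and all twelve numbers $\ell(P,Q)$ vanish.

Next let $\{P,Q,R\}$ be a triangle, and let $x\in P$, $y\in Q$, $z\in R$. Evaluating $(\delta c)(x,y,z)\in S^*$ on $a\in S_i$, we obtain
$$m_i(P)\varphi(ax,y,z)+m_i(Q)\varphi(x,ay,z)+m_i(R)\varphi(x,y,az)=0.$$
Terms in which $a$ acts trivially are to be omitted. If $P$ and $Q$ are $i$-linked, then $\varphi(ax,y,z)=-\varphi(x,ay,z)$, and this expression is not identically zero. Thus $m_i(P)=m_i(Q)$. By Step 1, all $m_i(P)$ are zero, which proves the claim.

*4. Cocycles of degree $-d$.* Let $\sigma\mapsto\sigma^\sharp$ be the isomorphism $S_i^*\to S_i$ defined by the trace form. The components in row 5 have the form
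$$c(\sigma,x)=n_i(P)\,\sigma^\sharp x\qquad(\sigma\in S_i^*,\ x\in P).$$
We claim that $c$ is determined by the three numbers $n_i(X_i)$. Suppose that they are zero.

Let $\{P,Q,R\}$ be a triangle, with $x,y,z$ as before. In the present degree we have $c(x,y)=0$. Since $\sigma$ is central in $N$, the equation $(\delta c)(\sigma,x,y)=0$ becomes
$$c(\sigma,[x,y])=[c(\sigma,x),y]+[x,c(\sigma,y)].$$
Pairing with $z$ and writing $a=\sigma^\sharp$, we find
$$n_i(P)\varphi(ax,y,z)+n_i(Q)\varphi(x,ay,z)+n_i(R^*)\varphi(x,y,az)=0.$$
Each member of the triangle may play the role of $R$. Thus, whenever $P$ and $Q$ are $i$-linked,
$$n_i(P)=n_i(Q)=n_i(P^*)=n_i(Q^*).$$
By Step 1 it follows that $c(S^*,M)=0$.

The only remaining components of $c$ with an argument in $V$ are those on $X_j\times X_j^*$, from row 4. Let $i\le3$, and let $x,x'\in X_i$, $\xi\in X_i^*$. Then $c(x,\xi)=r_i\,\mu(x,\xi)^\sharp$ with a scalar $r_i$, and
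$$\mu(x,\xi)^\sharp x'=\xi(x')x-\tfrac13\xi(x)x'.$$
Since $[x,x']=0$ and $c(x,x')=0$, we obtain
$$0=(\delta c)(x,x',\xi)=c(x,\xi)x'-c(x',\xi)x=\tfrac43r_i\big(\xi(x')x-\xi(x)x'\big).$$
Hence $r_i=0$, and $N_c$ contains $X_1,X_2,X_3$. Being a subalgebra, it also contains $[[X_1,X_2],X_3]=X_4^*$. Therefore $c(X_4,X_4^*)=0$, so that $V\subset N_c$ and $c=0$.

Adding the contributions of Steps 2, 3 and 4, we get $\dim Z^2\le4+11+3=18$. This proves the lemma, and with it Theorem 5.1. $\square$

*Remark 5.1.* For a quadratic Lie algebra, the scalar 2-cocycles correspond to the skew-symmetric derivations, and the coboundaries to the inner ones. Thus all algebras in Theorems 3.1, 4.1 and 5.1 also satisfy $H^1(L,\mathbb C)=H^2(L,\mathbb C)=0$.

## VI. Discussion

We have shown that a Lie algebra with non-zero radical can carry an invariant scalar product and satisfy both Whitehead lemmas for the trivial, the adjoint and the coadjoint module. If rigidity is not required, there is no restriction on the Levi subalgebra, and the algebras occur in infinite families of fixed dimension. The examples of dimensions 50 and 156 are defined over $\mathbb Q$, so they exist over every field of characteristic zero.

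These results do not decide Pirashvili's conjecture. We have not calculated $H^k(L,L)$ for $k\ge3$. Theorem 5.1 only shows that, even for quadratic algebras, a proof of the conjecture has to use these higher groups. Nor do we claim that the dimensions 50 and 156 are minimal. The nilpotency class of the radical, however, is minimal, as is shown in the appendix.

## Appendix. Radicals of nilpotency class at most three

Recall that the radical of a perfect Lie algebra is nilpotent.

**Proposition A.1.** *Let $L$ be a perfect quadratic Lie algebra whose radical $N$ is non-zero and has nilpotency class at most three. Then $L$ has an outer derivation.*

*Proof.* The largest semi-simple ideal of $L$ is an orthogonal direct factor. After removing it, we may assume that a Levi subalgebra $S$ acts faithfully on $N$.

The ideal $Z=N^\perp$ centralizes $N$. Its image in $S\simeq L/N$ is therefore an ideal whose elements act nilpotently on $N$. Such an ideal acts trivially and hence is zero. Thus $Z\subset N$, the space $Z$ is isotropic, and it is paired non-degenerately with $S$.

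Set $M=(S\oplus Z)^\perp$. This is a non-degenerate $S$-submodule, and $N=M\oplus Z$. For $x,y\in M$ write $[x,y]=[x,y]_M+\mu(x,y)$ with $\mu(x,y)\in Z$. The first term makes $M$ a quadratic Lie algebra. The second satisfies $(a,\mu(x,y))=(ax,y)$ for $a\in S$.

Let $D=[M,M]_M$, and let $x\in[M,D]_M$. By assumption, $x$ is central in $N$. Hence $x$ is orthogonal both to $D$ and to $SM$. These two spaces span $M$, because $L$ is perfect. Thus $x=0$, and $D$ is contained in the center $D^\perp$ of $M$.

Choose an $S$-stable complement $U$ of $D$ in $D^\perp$, and an $S$-stable complement $V'$ of $D$ in $U^\perp$. Define $\pi:V'\to D$ by $(\pi v,v')=(v,v')$ for all $v'\in V'$. Then $V=\{v-\frac12\pi v\mid v\in V'\}$ is an isotropic $S$-submodule orthogonal to $U$, and $M=V\oplus U\oplus D$.

The only brackets between these spaces which can be non-zero are
$$[V,V]\subset D,\qquad[V,D]\subset Z,\qquad[U,U]\subset Z.$$
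Assigning the degrees $0,2,3,4,6$ to $S,V,U,D,Z$ therefore defines a gradation of $L$. The corresponding derivation has positive trace. Since $L$ is perfect, all inner derivations have trace zero, so this derivation is outer. $\square$
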